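\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\sol}{\mathrm{sol}}\newcommand{\ul}{\mathrm{ul}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sech}{sech}\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\begin{document}
\title[Finite point blowup with prescribed residue]{Prescribed residues and the full range of finite point concentration rates for the critical generalized Korteweg--de Vries equation}
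\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the quintic generalized Korteweg--de Vries equation, Martel and Pilod constructed solutions concentrating a soliton at a finite point at the scale $t^\nu$, for $\frac37<\nu<\frac12$, with an explicit power as blowup residue. We construct such solutions for a general class of residues $r\in L^2$, of any size. The scale and the position of the soliton are related by
$\lambda^{1/2}\sim 2\|Q\|_{L^1}^{-1}\int_0^\sigma r$.

As a consequence, every $\nu\in(\frac13,\frac12)$ occurs. For $\nu<\frac37$, our solutions belong to $H^\kappa$ exactly when $\kappa<\frac{3\nu-1}{2-4\nu}$. More generally, under a monotonicity assumption, a function $\ell(t)$ is a concentration rate if and only if $\int_0\ell^3t^{-2}dt<\infty$. We also obtain finite energy solutions whose rate oscillates between two powers.
\end{abstract}
\maketitle

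\section{Introduction}
\subsection{Problem setting}
This article concerns the formation of singularities for
\begin{equation}\label{gkdv}
\partial_tu+\partial_x(\partial_x^2u+u^5)=0,\qquad x\in\RR .
\end{equation}
A \emph{solution} on an interval $I$ is a function $u\in C(I,L^2)$ which lies in $L^5_xL^{10}_t$ on compact subintervals and satisfies the Duhamel formula. By \cite{KPV}, the Cauchy problem is locally well-posed in this class, the mass $\int u^2$ is conserved, and $H^k$ regularity persists. For $H^1$ solutions, the energy $E(u)=\frac12\int u_x^2-\frac16\int u^6$ is conserved too. The ground state $Q(x)=(3\sech^2(2x))^{1/4}$ solves $Q''+Q^5=Q$ and has zero energy. We write
\[
Q_{\lambda,\sigma}(x)=\lambda^{-\frac12}Q\Big(\frac{x-\sigma}\lambda\Big),\qquad m_0=\frac14\int Q .
\]
Using time reversal, we place the singularity at $t=0$ and let $t\downarrow0$.

Blowup in $H^1$ slightly above the mass of $Q$ was discovered by Merle \cite{Me}. In that regime, Martel and Merle \cite{MM02} identified the profile $Q_{\lambda(t),\sigma(t)}$ and excluded the self-similar scale $t^{1/3}$. Martel, Merle and Rapha\"el obtained the stable scale $\lambda\sim ct$ in \cite{MMR1}, and the scales $t^\nu$ with $\nu>\frac{11}{13}$ in \cite{MMR3}. Manatova treated $\frac12<\nu<1$ in \cite{Ma}, and later $\nu=\frac12$ (see the account in \cite[\S1.2]{Bo}). Since $\sigma_t\sim\lambda^{-2}$, all these solitons escape to infinity.

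Concentration at a finite point, at a scale $t^\nu$ smaller than the self-similar one, corresponds to $\frac13<\nu<\frac12$. Martel and Pilod obtained $\nu=\frac25$ in \cite{MP24} and $\frac37<\nu<\frac12$ in \cite{MP26}. The latter solutions satisfy $u(t)-Q_{t^\nu,\sigma(t)}\to r$ in $L^2$, where the \emph{residue} $r$ is small in $H^1$ and is an explicit power near $0$. In \cite[\S1.3]{MP26}, they ask whether the other exponents occur in spaces $H^\kappa$ with $\kappa\in(0,1)$, and whether the rate can oscillate between two powers. We answer both questions positively.

\subsection{Main results}
Given $r\in L^2(\RR)$, set
\[
F(x)=\frac1{2m_0}\int_0^xr .
\]
We assume that, for some $C_F\ge1$ and $x_F\in(0,e^{-1})$,
\begin{gather}
0<F(x')\le C_FF(x)\quad\text{whenever }0<x'\le x\le x_F,\tag{H1}\\
r\in H^1(x,\infty)\text{ for all }x>0,\qquad \sup_{0<x<1}x\|r'\|_{L^2(x,\infty)}<\infty.\tag{H2}
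\end{gather}
For instance, (H1) holds if $r>0$ on some interval $(0,x_F)$, and (H2) holds if $r\in H^1(0,\infty)$.

\begin{theorem}\label{T1}
Let $r\in L^2(\RR)$ satisfy \textup{(H1)--(H2)}. There exist $T_0>0$, a solution $u$ of \eqref{gkdv} on $(0,T_0]$ and a continuous function $\sigma:(0,T_0]\to(0,x_F)$ such that, as $t\downarrow0$,
\begin{equation}\label{main}
\int_0^{\sigma(t)}F^4\sim t,\qquad u(t)-Q_{\lambda(t),\sigma(t)}\to r\ \text{ in }L^2,\qquad\text{where }\lambda=F(\sigma)^2 .
\end{equation}
If $\sgn(x)r\in H^1(\RR)$, one can take $u\in C((0,T_0],H^1)$, with
$\lambda\|\partial_x(u-Q_{\lambda,\sigma})\|_{L^2}\to0$.
\end{theorem}

For $\alpha>0$, let $r_\alpha$ be a compactly supported function, smooth on $(0,\infty)$ and zero on $(-\infty,0)$, which equals $(2\alpha+1)(4\alpha+3)^{-\alpha-\frac12}m_0\,x^{\alpha-\frac12}$ for small $x>0$.

\begin{theorem}\label{T2}
Let $\nu\in(\frac13,\frac12)$ and $\alpha=\frac{3\nu-1}{2-4\nu}$. There is a solution $u$ on some interval $(0,T_0]$ such that $u(t)-Q_{t^\nu,\sigma(t)}\to r_\alpha$ in $L^2$, with $\sigma(t)\sim t^{1-2\nu}/(1-2\nu)$. Moreover:
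\begin{enumerate}
\item[(i)] if $\nu>\frac37$, then $u\in C((0,T_0],H^1)$;
\item[(ii)] if $\nu\le\frac37$, then $u\in C((0,T_0],H^\kappa)$ for every $0\le\kappa<\alpha$;
\item[(iii)] if $\nu<\frac37$, then $u(t)\notin H^\alpha$ for every $t\in(0,T_0]$.
\end{enumerate}
\end{theorem}

Case (i) is the result of \cite{MP26}. Now let $\ell$ be a positive continuous function with $\ell(0^+)=0$. We say that a solution $u$ \emph{realizes} $\ell$ if $u(t)-Q_{\ell(t),\sigma(t)}$ has a limit in $L^2$ as $t\downarrow0$, for some continuous $\sigma$ with $\sigma(0^+)=0$.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] If $\ell$ is realized by a solution, then $\int_0\ell^3t^{-2}dt<\infty$.
\item[(ii)] The converse holds if $\ell$ is nondecreasing and $t^{-\bar\nu}\ell$ is nonincreasing for some $\bar\nu<\frac12$.
\item[(iii)] Suppose that $\ell$ is nondecreasing, that $t^{-\bar\nu}\ell$ is nonincreasing for some $\bar\nu>0$, and that $\int_0(\ell^{-2}+\ell^7t^{-4})dt<\infty$. Then $\ell$ is realized by an $H^1$ solution with $\ell(t)\|u_x(t)\|_{L^2}\to\|Q'\|_{L^2}$.
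\end{enumerate}
\end{theorem}

\begin{remark}
The range of Theorem \ref{T2} is thus optimal, and $t^{1/3}|\log t|^{-k}$ is realized if and only if $k>\frac13$. For $k>\frac17$, the rate $t^{3/7}|\log t|^{-k}$ is realized in $H^1$. For $\frac13<\nu_1<\nu_2<\frac12$, let
\[
\ell(t)=t^{\nu(t)},\qquad\nu(t)=\frac{\nu_1+\nu_2}2+\frac{\nu_2-\nu_1}2\sin(\log\log|\log t|).
\]
Then $t\ell'/\ell=\nu(t)+o(1)$. Hence this oscillating rate is realized, and it is realized in $H^1$ if $\nu_1>\frac37$.
\end{remark}

\begin{remark}
If $\sgn(x)r\in H^1$ and $r(0^+)>0$, Theorem \ref{T1} gives an $H^1$ solution with $\lambda\sim ct^{2/5}$ whose residue has a jump. So the residue of a finite energy solution need not be in $H^1$, which answers question (1) of \cite[\S1.3]{MP26}.
\end{remark}

\subsection{Open problems}
We do not prove that the solutions are unique or stable, and we do not claim that (H1)--(H2) are necessary. It would be interesting to know how far the law \eqref{main} persists for residues with no regularity on the right of the blowup point.

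\subsection{Sketch of the proof}
As in \cite{MP26}, we solve the equation starting near the blowup time, we drive the soliton by a background solution $z$, and we conclude by compactness (see also \cite{RS}, and \cite{JLR} for prescribed radiation in wave maps). The odd resonance $A$ of the linearized operator, taken from \cite{MP24,MP26}, reverses the sign of the background across the soliton. This explains the factor $\sgn(x)$ above. The proof departs from \cite{MP26} in three ways.

First, $z$ is not expanded. We use only one derivative of $z$ on the right of the origin, and its flux through the trajectory of the soliton. The law of $\lambda$ is integrated by means of a primitive of $z$.

Second, since the total energy may be infinite, we replace it by a local quantity $b$, the energy of the bubble. Its variation is quadratic in the errors. Its initial value is selected by a connectedness argument, in the spirit of \cite{CMM}.

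Third, the error is estimated at the $L^2$ level, with an exponential weight as in \cite{PW}. The virial-energy functional of \cite{MMR1} is applied only to a mollification of the error, a device borrowed from \cite{KMM}. The radiation is controlled globally through a forced gKdV equation, as in \cite{Tao}, and the parameters are defined by differential equations, following an idea of \cite{KM}. Exponential weights and difference quotients are also used for $L^2$ solutions of minimal mass in \cite{ZLL}.

\subsection{Notation}
Let $(\cdot,\cdot)$ be the $L^2$ scalar product, $\Lambda=\frac12+y\partial_y$ and $\cL=-\partial_y^2+1-5Q^4$. Let $\cY$ be the space of smooth functions whose derivatives of every order are $O((1+|y|)^ke^{-|y|})$ for some $k$. For a weight $\Upsilon$, set $\|f\|_\Upsilon^2=\int f^2\Upsilon$. We also set
\[
\|f\|_\sol^2=\int f^2e^{-|y|},\qquad\|f\|_\ul=\sup_y\|f\|_{L^2(y,y+1)} .
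\]
Fix an even $q\in C_c^\infty(-1,1)$ with $\int q=1$. Fix a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[-\frac14,\infty)$. Note that $(\chi')^2\lesssim\chi$.

On an interval of length one, $\|f\|_{L^\infty}^2\lesssim\|f\|_{L^2}\|f\|_{H^1}$. By summation, if $|\Upsilon'|\le\Upsilon$ and $2\le k\le5$,
\begin{equation}\label{GN}
\int|H||f|^k\Upsilon\lesssim\|H\|_\ul\|f\|_\ul^{k-2}\int(f^2+f_y^2)\Upsilon,\qquad
\int f^6\Upsilon\lesssim\|f\|_\ul^4\int(f^2+f_y^2)\Upsilon .
\end{equation}

\section{The blowup residue}
\subsection{Linear estimates}
On a time interval $[0,T]$, set
\[
\|v\|_X=\|v\|_{L^5_xL^{10}_t}+\|v\|_{L^6_tL^\infty_x},\quad\|v\|_\cX=\|v\|_X+\|v\|_{L^\infty_tL^2_x},\quad
\cI G=\int_0^te^{-(t-t')\partial_x^3}G(t')dt'.
\]
We use the Strichartz and smoothing estimates for the Airy group (see \cite{KPV}):
\begin{equation}\label{airy}
\begin{gathered}
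\|e^{-t\partial_x^3}f\|_\cX+\|\partial_xe^{-t\partial_x^3}f\|_{L^\infty_xL^2_t}\lesssim\|f\|_{L^2},\\
\|\cI\partial_xG\|_{L^\infty_tL^2_x}+\|\partial_x\cI\partial_xG\|_{L^\infty_xL^2_t}\lesssim\|G\|_{L^1_xL^2_t}.
\end{gathered}
\end{equation}
The next lemma is a form of the Christ--Kiselev argument \cite{CK}.

\begin{lemma}\label{CKl}
Let $\mathfrak m$ be continuous and nondecreasing, with $\mathfrak m(0)=0$. Suppose that $\|\int_{t_1}^{t_2}e^{t\partial_x^3}G\,dt\|_{L^2}^2\le\mathfrak m(t_2)-\mathfrak m(t_1)$ for all $t_1<t_2$. Then $\|\cI G\|_\cX^2\lesssim\mathfrak m(T)$.
\end{lemma}
\begin{proof}
Normalize $\mathfrak m(T)=1$. Split $[0,T]$ into $2^j$ intervals on which $\mathfrak m$ increases by $2^{-j}$. Let $\Psi_j$ be the step function which agrees with $\Psi(t)=\int_0^te^{t'\partial_x^3}G\,dt'$ at their left endpoints. Then $\Psi_{j+1}-\Psi_j$ has $2^{j+1}$ steps, each of $L^2$ norm at most $2^{-j/2}$. All exponents in $X$ are at least $5$, so $\|e^{-t\partial_x^3}(\Psi_{j+1}-\Psi_j)\|_X\lesssim2^{j/5-j/2}$. This is summable.
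\end{proof}

Since $\|G\|^2_{L^1_xL^2_t}$ is superadditive with respect to the time interval, we deduce
\begin{equation}\label{quintic}
\|\cI\partial_x(v_1\cdots v_5)\|_\cX\lesssim\|v_1\cdots v_5\|_{L^1_xL^2_t}\le\|v_1\|_X\cdots\|v_5\|_X .
\end{equation}
We also recall Kato's identity \cite{Ka}: for a smooth solution $z$ and a weight $\Upsilon(t,x)$,
\begin{equation}\label{kato}
\frac d{dt}\int\Big(z_x^2-\frac{z^6}3\Big)\Upsilon=-\int\big[(z_{xx}+z^5)^2+2z_{xx}^2-10z^4z_x^2\big]\Upsilon_x+\int z_x^2\Upsilon_{xxx}+\int\Big(z_x^2-\frac{z^6}3\Big)\Upsilon_t .
\end{equation}

\subsection{The background solutions}
Fix $r$ satisfying (H1)--(H2) and set $z_0=\sgn(x)r$. We carry out the construction with any one of the following choices of a function $K$ on $(0,x_F]$:
\begin{enumerate}
\item[(a)] $K(x)=x^{-2}$, in the general case;
\item[(b)] $K(x)=1$, if $z_0\in H^1(\RR)$;
\item[(c)] $K(x)=x^{2\alpha-2}|\log x|$, if $r=r_\alpha$ with $0<\alpha\le1$.
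\end{enumerate}
Note that $|\widehat{r_\alpha}(\xi)|\sim c|\xi|^{-\alpha-1/2}$ at infinity. In each case, $K$ is nonincreasing and
\begin{equation}\label{K}
\begin{gathered}
|xK'|\lesssim K,\qquad1\lesssim K\lesssim x^{-2},\qquad F^4\lesssim x^4K,\\
\|z_0'\|^2_{L^2(x,\infty)}+\int\min(\xi^2,x^{-2})|\widehat{z_0}|^2d\xi\lesssim K(x).
\end{gathered}
\end{equation}
The Cauchy--Schwarz and Hardy inequalities give
\begin{equation}\label{hardy}
\lim_{x\downarrow0}\frac{F(x)^2}x=0,\qquad\int_0^{x_F}\frac{F^2}{x^2}dx<\infty .
\end{equation}
Fix $x_n\downarrow0$. Let $z_n$ be a solution with $z_n(0)\in C_c^\infty(\RR)$ and
\[
\|z_n(0)-z_0\|_{L^2}+\|z_n(0)-z_0\|_{H^1(x_n/4,\infty)}\le F(x_n)^2 .
\]
In case (b), we also require $\|z_n(0)-z_0\|_{H^1}\le1$.

By \eqref{airy} and \eqref{quintic}, all data in a small $L^2$ ball around $z_0$ generate solutions on a fixed interval $[0,T_1]$, which are small in $X$. They depend in a Lipschitz way on the data, for the norm $\|z\|_\cX+\|z_x\|_{L^\infty_xL^2_t}$, and they satisfy $\|z\|_{L^\infty_tH^1}\lesssim\|z(0)\|_{H^1}$. In particular, $z_n(t)\to z_0$ in $L^2$ and $\|z_n\|_{X(0,t)}\to0$ as $(t,n)\to(0,\infty)$. From now on we write $z=z_n$.

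The following is a quantitative version of the propagation of regularity of \cite{ILP}.

\begin{lemma}\label{Z}
For small $\rho\ge x_n/4$ and $0\le t\le\rho^3$,
\[
\|z_x(t)\|_{L^2(2\rho,\infty)}^2+\|z(t)\|^4_{L^\infty(2\rho,\infty)}\lesssim K(\rho).
\]
\end{lemma}
\begin{proof}
Write $K=K(\rho)$. Let $\tilde z$ be the solution whose initial value is the truncation of $z_0$ to the frequencies $|\xi|\le1/\rho$, and let $\zeta=z-\tilde z$. By \eqref{K} and the Cauchy theory,
\[
\|\tilde z\|_{L^\infty_tH^1}^2\lesssim K,\qquad\|\zeta\|^2_{L^\infty_tL^2_x}+\|\zeta_x\|^2_{L^\infty_xL^2_t}\lesssim\rho^2K,
\]
and $\|\zeta\|_{L^\infty_tL^2_x}$ is small when $\rho$ is small. Hence $\int_0^{\rho^3}\!\int_\rho^{2\rho}z_x^2\lesssim\rho^3K$.

Let $\Upsilon=\chi^6(x/\rho-\frac32)$ and $J=\sup_{t\le\rho^3}\int z_x^2\Upsilon$. From $\int\zeta^6\Upsilon\le\|\zeta\|_{L^2}^2\|\zeta^2\Upsilon^{1/2}\|_{L^\infty}^2$ we get
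\[
\int\zeta^6\Upsilon\lesssim\|\zeta\|_{L^2}^4\Big(\int\zeta_x^2\Upsilon+\rho^{-2}\|\zeta\|_{L^2}^2\Big),\qquad\text{so}\qquad\int z^6\Upsilon\le J+CK .
\]
Next, $\Upsilon'\lesssim\rho^{-1}\Upsilon^{2/3}\mathbf 1_{[\rho,2\rho]}$. By H\"older's inequality,
\[
\int_0^{\rho^3}\!\!\int z^4z_x^2\Upsilon'\lesssim\rho^{-1}\|z\|^4_{L^6_tL^\infty_x}J^{\frac23}\Big(\int_0^{\rho^3}\!\!\int_\rho^{2\rho}z_x^2\Big)^{\frac13}\lesssim J^{\frac23}K^{\frac13}.
\]
Integrating \eqref{kato} now gives $J\lesssim K+J^{2/3}K^{1/3}$, so $J\lesssim K$. The $L^\infty$ bound follows, since $\|z\|_{L^2}\lesssim1$.
\end{proof}

\section{The blowup profile}
\subsection{The linearized operator}
We use the following known facts; see \cite[Lemmas 2.1 and 3.4]{MMR1} and \cite{MM00}. One has $\cL Q'=0$, $\cL\Lambda Q=-2Q$ and $(Q,\Lambda Q)=0$. If $h\in\cY$ and $(h,Q')=0$, then $\cL f=h$ has a solution $f\in\cY$, which can be chosen with the parity of $h$. The quadratic forms $(\cL f,f)$ and
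\[
\mathcal V(f)=\int\big(3f_y^2+f^2-5Q^4f^2+20yQ^3Q'f^2\big)
\]
are coercive in $H^1$ on the orthogonal complement of $Z_0=Q$, $Z_1=\Lambda Q$, $Z_2=y\Lambda Q$. Equivalently,
\begin{equation}\label{coer}
\min\big((\cL f,f),\mathcal V(f)\big)\ge c\|f\|_{H^1}^2-C\Pi(f),\qquad\Pi(f)=\sum_{j=0}^2(f,Z_j)^2 .
\end{equation}

The odd function $-m_0^{-1}\int_0^y\Lambda Q$ is orthogonal to $Q'$ and belongs to $\tanh+\cY$. Thus there is an odd $A\in\tanh+\cY$ with
\begin{equation}\label{A}
(\cL A)'=-\Lambda Q/m_0 .
\end{equation}
There is also an even $S\in1+\cY$ with $\cL S=1$. It satisfies $(S,Q)=-\frac12\int\Lambda Q=m_0$.

\subsection{Definition of the profile}
Since $10(Q^3A^2)'-yA'/m_0$ is odd and belongs to $\cY$, it equals $(\cL A_2^0)'$ for an even $A_2^0\in\cY$. Let $A_2=A_2^0+c_2m_0(A-S)$, where $c_2$ is fixed by the condition
\begin{equation}\label{c2}
(A_2,Q)=\frac12\int\big((A')^2-5Q^4A^2\big).
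\end{equation}
This is possible because $(A-S,Q)=-m_0\neq0$. For small $p\in\RR$, define
\begin{gather*}
V=pA+p^2A_2,\qquad W=Q+V,\qquad U=W-p,\qquad\beta_p=p/m_0+c_2p^2,\\
\Xi=-W''-W^5+V^5,\qquad\Phi(p)=\frac12\int(W')^2-\frac16\int(W^6-V^6).
\end{gather*}
The function $U$ decays exponentially on the right. The function $\Xi$ is a polynomial in $p$ with coefficients in $\cY$, and its constant term is $-Q$.

\begin{lemma}\label{prof}
Let $H=-\partial_y^2-5W^4$ and $Y=(W''-W+W^5)'+\beta_p(\frac p2\partial_pW-\Lambda W)$. Then:
\begin{enumerate}
\item[(i)] $|Y|\lesssim|p|^3\min(1,e^{-y/2})$;
\item[(ii)] $\Phi'(p)=(\Xi,\partial_pW)$ and $|\Phi(p)|\lesssim|p|^3$;
\item[(iii)] $(\Xi,W')=(V^5,Q')$ and $(\Xi,\Lambda W)=2\Phi+(V^5,\Lambda Q)$;
\item[(iv)] $\big|-H\Xi'-\Xi'+\beta_p(\frac p2\partial_p\Xi-\Lambda\Xi-2\Xi)\big|\lesssim|p|^3e^{-3|y|/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The coefficients of $p$ and $p^2$ in $Y$ are
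\[
-(\cL A)'-\Lambda Q/m_0=0,\qquad-(\cL A_2)'+10(Q^3A^2)'-yA'/m_0-c_2\Lambda Q=0 .
\]
The remaining coefficients are bounded. They decay on the right because $\frac p2\partial_pW-\Lambda W=\frac p2\partial_pU-\Lambda U$.

(ii) The first identity follows by differentiation. The coefficients of $1,p,p^2$ in $\Phi$ vanish by $E(Q)=0$, $(A,Q)=0$ and \eqref{c2}.

(iii) Integrate by parts, using that $W^6-V^6$ and $W'$ belong to $\cY$.

(iv) The expression is a polynomial in $p$ with coefficients in $\cY$. Modulo $p^5$, we have $\Xi=-W''-W^5$. Differentiating this relation with respect to translation, scaling and $p$ gives, modulo $p^3$,
\[
HW'=\Xi',\qquad H\Lambda W=\Lambda\Xi+2\Xi,\qquad H\partial_pW=\partial_p\Xi .
\]
So the expression equals $HY$ modulo $p^3$, and $Y=0$ modulo $p^3$.
\end{proof}

\subsection{A linear virial-energy estimate}
Define linear forms $m_1,m_2$ and an operator $\cA$ by
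\[
\cA f=(\cL f)'+m_1(f)\Lambda Q+m_2(f)Q',\qquad(\cA f,Z_j)=-(f,Z_j)\quad(j=1,2).
\]
The linear system for $(m_1,m_2)$ has matrix $\|\Lambda Q\|_{L^2}^2\mathrm{Id}$. Each $m_j$ is the scalar product with an element of $\cY$, so $|m_j(f)|\lesssim\|f\|_\sol$. Note also that $(\cA f,Q)=0$.

\begin{lemma}\label{lin}
There exist $B\ge100$ and $c,C>0$ with the following property. For each $h\in(0,1)$, there is a symmetric nonnegative operator $\cG_h$ such that, for all smooth $\ve$ with bounded derivatives of all orders and rapid decay on the right,
\begin{gather}
2(\cG_h\ve,\cA\ve)\le-c\|\ve\|_\sol^2+Ch^2\|\ve_y\|_\sol^2+C(\ve,Q)^2,\label{lin1}\\
|\cG_h\ve|(y)+|\partial_y\cG_h\ve|(y)\le C_h\Big(\min(1,e^{2y/B})\|\ve\|_{L^2(y-2,y+2)}+e^{-|y|/2}\|\ve\|_\sol\Big).\label{lin2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\varphi=1+\tanh(y/B)$, $\psi(y)=\frac12\varphi(y+B^2)$, $\zeta=e^{-|y|/B}$, and
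$\cG^0f=-(\psi f')'+(\varphi-5Q^4)f$. Integration by parts gives
\begin{align*}
2(\cG^0f,(\cL f)')={}&-\int\big[3\psi'(f'')^2+(3\varphi'+\psi'-\psi''')(f')^2+(\varphi'-\varphi''')f^2\big]\\
&+5\int\big(\varphi'Q^4-(\varphi-1)(Q^4)'\big)f^2-10\int\big((1-\psi)f'\big)'(Q^4f)' .
\end{align*}
The weights satisfy
\begin{gather*}
\min(\varphi,B\varphi')\ge\zeta^2,\quad\psi\ge(1-e^{-2B})\zeta^2,\quad|\varphi'''|\le4B^{-2}\varphi',\quad|\psi'''|\le\psi',\\
|\varphi-1-y/B|\le|y/B|^3,\quad|1-\psi|+|\psi'|\lesssim e^{-2B}\zeta^{-2}.
\end{gather*}
After one more integration by parts in the last integral, we obtain
\begin{gather*}
2(\cG^0f,(\cL f)')\le-3\int\psi'(f'')^2-B^{-1}\mathcal V(\zeta f)+CB^{-2}\|\zeta f\|_{H^1}^2,\\
(\cG^0f,f)\ge(\cL(\zeta f),\zeta f)-CB^{-1}\|\zeta f\|_{H^1}^2 .
\end{gather*}
Moreover, $\Pi(\zeta f)\le2\Pi(f)+CB^{-2}\|\zeta f\|_{L^2}^2$. Up to errors $O(B^{-3}e^{-3|y|/4})$, one has
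\[
\cG^0\Lambda Q=-2Z_0+B^{-1}Z_2,\qquad\cG^0Q'=B^{-1}(Z_1-\tfrac12Z_0).
\]
So the terms containing $m_1,m_2$ contribute at most $B^{-2}\|f\|_\sol^2+C_B\Pi(f)$.

Fix $B$ large, and set $\cG=\cG^0+C'\sum_{j=0}^2(\cdot,Z_j)Z_j$ with $C'$ large. By \eqref{coer}, the definition of $\cA$ and $\psi'\gtrsim_Be^{-|y|}$, we get $\cG\ge0$ and
\[
2(\cG f,\cA f)\le-c\big(\|f\|_\sol^2+\|f'\|_\sol^2+\|f''\|_\sol^2\big)+C(f,Q)^2 .
\]
Let $J_h$ be the convolution with $h^{-1}q(\cdot/h)$. Put $\cG_h=J_h\cG J_h$, so that \eqref{lin2} holds, and put $f=J_h\ve$. Then $(\cG_h\ve,\cA\ve)=(\cG f,\cA f)+(\cG f,[J_h,\cA]\ve)$. Only the potential and the finite rank part of $\cA$ contribute to the commutator, so
\[
\|e^{|y|/2}[J_h,\cA]\ve\|_{L^2}+\|f-\ve\|_\sol\lesssim h(\|\ve\|_\sol+\|\ve_y\|_\sol).
\]
Young's inequality gives \eqref{lin1} for $h\le h_0$, with $h_0$ a small constant. For $h>h_0$, take $\cG_h=\cG_{h_0}$.
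\end{proof}

\section{Modulation close to the blowup profile}
Let $u$ be a smooth solution and let $\lambda(t),\sigma(t)$ be positive functions. Introduce
\[
\frac{ds}{dt}=\lambda^{-3},\quad s(0)=0,\quad y=\frac{x-\sigma}\lambda,\quad\beta=\frac{\lambda_s}\lambda,\quad\gamma=\frac{\sigma_s}\lambda-1,\quad\mu=\frac\lambda\sigma .
\]
The rescaled functions $w=\lambda^{1/2}u$ and $\vartheta=\lambda^{1/2}z$ both solve
\begin{equation}\label{resc}
\cD w+\partial_y(w^5)=0,\qquad\cD=\partial_s+\partial_y^3-(1+\gamma)\partial_y-\beta\Lambda .
\end{equation}
Set $\chi_\mu=\chi(\mu y)$, $\theta=\chi_\mu\vartheta$ and $p=(\vartheta,q)$. The profiles $V,W,U,\Xi$ are evaluated at this value of $p$. We use the remainders
\[
v=u-Q_{\lambda,\sigma},\qquad\eta=w-Q,\qquad f=w-W,\qquad\ve=w-U-\theta=f-(\theta-p).
\]
The parameters are \emph{defined} as the solution of the ordinary differential system
\begin{equation}\label{ode}
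\beta=\beta_p+m_1(\ve),\qquad\gamma=m_2(\ve).
\end{equation}
Its right-hand side is a smooth function of $(t,\lambda,\sigma)$. The energy of the bubble is defined by
\begin{equation}\label{defb}
b=\lambda^{-2}\cB,\qquad\cB=\Phi(p)+(\Xi,f).
\end{equation}

Let $e=\cD\theta+\partial_y(\theta^5)$ be the error due to the cut-off. It is supported in $-\frac1{2\mu}\le y\le-\frac1{4\mu}$. As long as $\mu$, $\gamma$ and $\vartheta$ are bounded there,
\[
e=e_0+\partial_ye_1,\qquad e_1=3(\partial_y\chi_\mu)\vartheta_y,\qquad|e_0|\lesssim|\vartheta|+|\vartheta_y| .
\]
Subtracting the equations of $U$ and $\theta$ from \eqref{resc}, we find
\begin{equation}\label{eqe}
\ve_s=\cA\ve+\beta\Lambda\ve+\gamma\ve_y-\partial_y\cN+R_0+\partial_yR_1,
\end{equation}
where
\begin{align*}
\cN&=(U+\theta+\ve)^5-(U+\theta)^5-5Q^4\ve,\\
R_0&=-Y-(p_s-\tfrac12\beta_pp)\partial_pU+m_1(\ve)\Lambda(U-Q)+m_2(\ve)(U-Q)'-e_0,\\
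R_1&=-\big[(U+\theta)^5-\theta^5-(U+p)^5+p^5\big]-e_1 .
\end{align*}
Similarly,
\begin{equation}\label{eqeta}
\cD\eta+\partial_y(\eta^5)=G:=\beta\Lambda Q+\gamma Q'-\partial_y\big[(Q+\eta)^5-Q^5-\eta^5\big].
\end{equation}

\section{The bootstrap setting}
\subsection{A sequence of solutions}
We take $\sigma(0)=x_n$ and $\lambda(0)=F(x_n)^2$. Let $u=u_n$ be the solution with initial data
\begin{equation}\label{data}
w(0)=Q+A\vartheta+p^2A_2\chi_\mu+\xi Q .
\end{equation}
The quantity $\cB(0)$ is affine in $\xi\in\RR$, with slope $-\|Q\|_{L^2}^2+O(p)$. We choose $\xi$ so that $b(0)$ takes a prescribed value $b_0$.

The data of $u$ and $z$ are smooth, and they decay like $e^{-x/\lambda(0)}$ on the right. Exponential weights on the right are propagated by the flow \cite{Ka}. This justifies the weighted computations below.

\subsection{Bootstrap estimates}
Let $\delta>0$ be small, $M>1$, $x_*\in(0,x_F)$ and $|b_0|<MK(x_n)$. From now on, $K$ stands for $K(\sigma)$. Let $[0,t^*)$ be the maximal interval on which $u,\lambda,\sigma$ exist and
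\begin{equation}\label{BS}
\sigma<x_*,\quad\frac12<\frac{\lambda^{1/2}}{F(\sigma)}<2,\quad\|\ve\|_\sol<\mu^{\frac12},\quad|b|<MK,\quad\|v-r\|_{L^2}<\delta .
\end{equation}
The constants $\delta$, $M$, $x_*$ are fixed in this order. Implicit constants do not depend on $M,x_*,n,b_0$. The symbol $o(1)$ denotes a quantity bounded by $\varpi(\sigma(t))$, where $\varpi$ is continuous and nondecreasing, $\varpi(0)=0$, and $\varpi$ may depend on $M$ but not on $n,b_0$. In particular, such a quantity is as small as we wish once $x_*$ is small.

\begin{proposition}\label{boot}
For suitable $\delta,M,x_*$ and all large $n$, there exists $b_0$ such that $\sigma(t^*)=x_*$. Moreover, on $[0,t^*]$,
\begin{equation}\label{concl}
\lambda^{\frac12}=(1+o(1))F(\sigma),\qquad\|v(t)-r\|_{L^2}+\|v\|_{X(0,t)}=o(1).
\end{equation}
\end{proposition}

\subsection{First consequences}
By \eqref{hardy}, $\mu=o(1)$. Hence $\gamma=o(1)$ and $\sigma$ is increasing. By (H1), the function $\bar\lambda(t)=\sup_{[0,t]}\lambda$ satisfies $\lambda\le\bar\lambda\le16C_F^2\lambda$. From \eqref{K} and \eqref{hardy},
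\begin{equation}\label{c1}
\mu^4\lesssim\lambda^2K\lesssim\mu^2,\qquad\int_0^s\mu^2ds'=o(1),\qquad t=(1+o(1))\int_{x_n}^\sigma\lambda^2d\sigma'\lesssim\lambda^2\sigma=\mu^2\sigma^3 .
\end{equation}
With $B$ from Lemma \ref{lin}, define
\begin{gather*}
a_1=\frac1{16C_F^2B},\qquad a(s)=\frac\lambda{B\bar\lambda}\in\Big[a_1,\frac1B\Big],\qquad\omega=e^{-a_1|y|},\\
N=\int\ve^2e^{ay},\qquad D=\int(\ve^2+\ve_y^2)e^{ay},\qquad g=\|\theta_y\|_\omega+|p|^3+\mu^3 .
\end{gather*}
By \eqref{c1}, Lemma \ref{Z} applies with $\rho=\sigma/4$. On the region $y\ge-\frac1{2\mu}$, it gives $\int\vartheta_y^2+\sup\vartheta^4\lesssim\lambda^2K$. Consequently,
\begin{equation}\label{c2b}
\|\theta\|_{L^\infty}^4+p^4+g^2\lesssim\lambda^2K,\qquad\|\theta_y\|_{L^2}\lesssim\mu,\qquad|\beta|+|\gamma|\lesssim\mu^{\frac12}.
\end{equation}
Since $\lambda=o(1)$ and $\|z-z_0\|_{L^2}=o(1)$, we also have
\[
\|\vartheta\|_\ul=o(1),\qquad\|\eta\|_\ul+\|f\|_\ul+\|\ve\|_\ul\lesssim\delta .
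\]
The Poincar\'e inequality for the weight $\omega$ gives
\begin{equation}\label{c3}
\|\theta-p\|_\omega\lesssim g,\qquad\int(f^2+f_y^2)e^{-|y|/10}\lesssim D+g^2 .
\end{equation}
Testing the equation of $\vartheta$ against $q$, we get $|p_s-\frac12\beta p|\lesssim\|\theta_y\|_\omega$, and so
\begin{equation}\label{c4}
|p_s-\tfrac12\beta_pp|\lesssim g+|p|\|\ve\|_\sol .
\end{equation}
The bracket in $R_1$ is $O(|U||\theta-p|)$, and the weight $e^{ay}$ is $O(e^{-c/\mu})$ on the support of $e$. With Lemma \ref{prof}(i), this yields
\begin{equation}\label{R}
\int(R_0^2+R_1^2)e^{ay}\lesssim g^2+p^2\|\ve\|_\sol^2 .
\end{equation}

Next, $\lambda^2E(u)=E(Q+\eta)=-(\eta,Q)+\frac12\int\eta_y^2+O(\int Q^4\eta^2+\eta^6)$. Using \eqref{GN} and $\|\eta\|_{L^2}\lesssim1$, we obtain
\begin{equation}\label{H1b}
\|\eta_y\|_{L^2}^2\lesssim\lambda^2\max(E(u),0)+\|\eta\|_\ul .
\end{equation}
For fixed $n$, the solution therefore stays bounded in $H^1$ and extends beyond $t^*$, as do $\lambda$ and $\sigma$.

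Finally, consider $t=0$. Then
\[
\ve=(A-1)(\theta-p)+(1-\chi_\mu)(A\vartheta-p^2A_2)+\xi Q .
\]
By \eqref{c2b} and \eqref{c3}, we have $|\cB|\lesssim\lambda K^{1/2}$ when $\xi=0$. Hence $|\xi|\lesssim\lambda K^{1/2}+M\lambda^2K\lesssim\lambda K^{1/2}$. Moreover, $\|p^2A_2\chi_\mu\|_{L^2}^2\lesssim\mu$, and $A((x-x_n)/\lambda(0))z_n(0)\to r$ in $L^2$. Thus
\begin{equation}\label{init}
N(0)\lesssim\lambda(0)^2K(x_n),\qquad\|v(0)-r\|_{L^2}=o(1).
\end{equation}
In particular, $t^*>0$ for large $n$.

\section{Local energy estimates}
\subsection{Flux of the background}
Let $g_2^2=\int\vartheta_{yy}^2\chi_\mu\omega$.

\begin{lemma}\label{flux}
For $0\le s_1\le s$,
\begin{equation}\label{fl}
\int_0^s\|\vartheta\|_\omega^2ds'=o(1),\qquad\int_{s_1}^s\frac{g^2+g_2^2}{\lambda^2}ds'\lesssim K(\sigma(s_1)).
\end{equation}
If $\zeta$ solves the Airy equation and $\tilde\zeta=\lambda^{1/2}\zeta$ is viewed as a function of $(s,y)$, then
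\begin{equation}\label{fl2}
\int_0^s\big(\|\tilde\zeta\|_\omega^2+\|\tilde\zeta_y\|_\omega^2\big)ds'\lesssim\|\zeta(0)\|_{L^2}^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi=1+\tanh(a_1y/2)$. Then $\phi'$ is comparable to $\omega$, and $|\phi'''|\le a_1^2\phi'$. Since $|\beta|+|\gamma|\lesssim\mu^{1/2}$,
\begin{equation}\label{drift}
(1+\gamma+\beta y)\phi'-\phi'''\ge\tfrac34\phi'-C\mu^6 .
\end{equation}
From \eqref{resc},
\[
\frac d{ds}\int\vartheta^2\phi=-3\int\vartheta_y^2\phi'-\int\vartheta^2\big[(1+\gamma+\beta y)\phi'-\phi'''\big]+\frac53\int\vartheta^6\phi' .
\]
The last term is absorbed by \eqref{GN}. At all times, $\int\vartheta^2\phi=2\int_0^\infty z_0^2+o(1)$. Integration and \eqref{c1} give the first estimate. The same computation without the last term gives \eqref{fl2}.

Now apply \eqref{kato} to $I=\int(z_x^2-\frac13z^6)\phi\chi_\mu\,dx$. By Lemma \ref{Z}, $|I|\lesssim K$. Among the terms where a derivative falls on $\chi_\mu$, those containing $z_{xx}$ are nonpositive. The others are exponentially small in $1/\mu$ in rescaled variables. Using \eqref{drift} and $\vartheta^4\lesssim\lambda^2K$ on the support of $\chi_\mu$, we find
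\[
\lambda^2I_s\le-\int\big(2\vartheta_{yy}^2+\tfrac12\vartheta_y^2\big)\phi'\chi_\mu+C\lambda^2K\|\vartheta\|_\omega^2+C\mu^6 .
\]
Also, $p^6+\mu^6\lesssim\lambda^2K(\|\vartheta\|_\omega^2+\mu^2)$. Divide by $\lambda^2$ and integrate, recalling that $K$ is nonincreasing in time.
\end{proof}

\subsection{Variation of the energy of the bubble}
\begin{lemma}\label{lb}
One has
\[
|(\ve,Q)|\lesssim|\cB|+g+|p|\|\ve\|_\sol,\qquad|b_s|\lesssim\lambda^{-2}(D+g^2).
\]
\end{lemma}
\begin{proof}
The first bound follows from $\Xi=-Q+O(p)$, Lemma \ref{prof}(ii) and \eqref{c3}. Lemma \ref{prof}(ii) and \eqref{resc} also give
\[
\cB_s=(\Xi,w_s)+p_s(\partial_p\Xi,f)=\big(\Xi',w_{yy}+w^5-(1+\gamma)w\big)-\beta(\Lambda\Xi,w)+p_s(\partial_p\Xi,f).
\]
We insert $w=W+f$ and sort the terms by their degree in $f$.

By $W''+W^5=-\Xi+V^5$ and Lemma \ref{prof}(iii), the terms of degree zero add up to
\[
2\beta\Phi+\big(V^5,\Xi'+(1+\gamma)Q'+\beta\Lambda Q\big)=2\beta\Phi+O\big(|p|^5(|p|+\|\ve\|_\sol)\big).
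\]
The linear terms are
\[
\big(-H\Xi'-(1+\gamma)\Xi'-\beta\Lambda\Xi+p_s\partial_p\Xi,\,f\big).
\]
By \eqref{ode}, \eqref{c4} and Lemma \ref{prof}(iv), they equal $2\beta(\Xi,f)+O((g+\|\ve\|_\sol)\|f\|_\sol)$. The higher order terms are $O(\int(f^2+|f|^5)e^{-|y|/2})$. By \eqref{GN} and \eqref{c3}, we conclude that $|\cB_s-2\beta\cB|\lesssim D+g^2$.
\end{proof}

\subsection{Virial-energy estimate of the error}
\begin{lemma}\label{lyap}
For $\delta$ small, there are $c>0$ and a Lipschitz function $\cH$ such that $N\le\cH\lesssim N$ and
\[
\cH_s+cD\lesssim\cB^2+g^2 .
\]
\end{lemma}
\begin{proof}
We first differentiate $N$ using \eqref{eqe}. The operator $\cA$ contributes
\[
-3a\int\ve_y^2e^{ay}-(a-a^3)\int\ve^2e^{ay}+O(\|\ve\|_\sol^2).
\]
Let $\bar\beta=\bar\lambda_s/\bar\lambda$. Almost everywhere, $0\le\bar\beta\le|\beta|$ and $a_s=a(\beta-\bar\beta)$. So the term $\beta\Lambda\ve$ and the variation of $a$ together contribute
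\[
-a\bar\beta\int y\ve^2e^{ay}\lesssim\mu^{\frac12}\int_{y<0}|y|\ve^2e^{ay}\lesssim\mu^{\frac14}N+\mu^6 .
\]
Here we split the integral at $y=-\mu^{-1/4}$ and used $\|\ve\|_\ul\lesssim1$. The term $\gamma\ve_y$ contributes $o(1)N$.

Write $\cN=\sum_{k=1}^5H_k\ve^k$. By \eqref{c2b}, $\|H_k\|_{L^\infty}+\|H_k'\|_\ul$ is bounded, and it is $o(1)$ for $k=1$. Moreover $H_5=1$. Integration by parts and \eqref{GN} give
\[
\Big|\int\cN_y\,\ve e^{ay}\Big|\lesssim\sum_{k=1}^5\int(|H_k|+|H_k'|)|\ve|^{k+1}e^{ay}\lesssim\delta D .
\]
Together with \eqref{R}, this proves, for some $c_1>0$,
\begin{equation}\label{Ns}
N_s+c_1D\le C\|\ve\|_\sol^2+Cg^2 .
\end{equation}

Next we differentiate $(\cG_h\ve,\ve)$. Since $a_1\le a\le1/B$, we have $(1+|y|)\min(1,e^{2y/B})\lesssim e^{ay}$. Thus \eqref{lin2} gives $(\cG_h\ve,\ve)\le C_hN$, and also
\[
|(\cG_h\ve,\beta\Lambda\ve+\gamma\ve_y)|\le C_h\,o(1)D,\qquad|(\cG_h\ve,R_0+\partial_yR_1)|\le C_h\big(gD^{\frac12}+o(1)D\big).
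\]
On an interval $J$ of length one, $\int_J|\cN|\lesssim o(1)\|\ve\|_{L^2(J)}+\|\ve\|_{H^1(J)}^2$. Summing over such intervals with \eqref{lin2}, we get $|(\partial_y\cG_h\ve,\cN)|\le C_h\delta D$. Hence, by \eqref{lin1},
\[
\frac d{ds}(\cG_h\ve,\ve)\le-c\|\ve\|_\sol^2+Ch^2D+C(\ve,Q)^2+C_h\big(\delta D+gD^{\frac12}\big).
\]
Set $\cH=N+C_1(\cG_h\ve,\ve)$. Choose $C_1$, independent of $h$, so as to absorb the term $\|\ve\|_\sol^2$ in \eqref{Ns}. Then choose $h$ small, and finally $\delta$ small. Lemma \ref{lb} bounds $(\ve,Q)^2$ and completes the proof.
\end{proof}

\section{Closing the bootstrap estimates}
\subsection{The error and the energy of the bubble}
By \eqref{BS} and \eqref{c1}, $\lambda^{-2}\cB^2\lesssim M^2\mu^2K$. With \eqref{fl}, this gives
\[
\int_{s_1}^s\lambda^{-2}(\cB^2+g^2)ds'\lesssim(1+o(1))K(\sigma(s_1))\lesssim K(\sigma(s_1)).
\]
Since $\beta=o(1)$, Lemma \ref{lyap} implies
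\[
(\lambda^{-2}\cH)_s+\tfrac c2\lambda^{-2}D\lesssim\lambda^{-2}(\cB^2+g^2).
\]
We have $D\gtrsim\cH$, so this inequality contains an exponential damping. On the other hand, $|K_s|\lesssim\mu K$, so $K(\sigma(s-j))\le e^{o(1)j}K(\sigma(s))$. Integrating over unit intervals and using \eqref{init}, we get $\cH\lesssim\lambda^2K$. Integrating again from $s_1$, we obtain
\begin{equation}\label{ND}
N\lesssim\lambda^2K\lesssim\mu^2,\qquad\int_{s_1}^s\lambda^{-2}D\,ds'\lesssim K(\sigma(s_1)).
\end{equation}
By Lemma \ref{lb}, there is a constant $C_0>1$, \emph{independent of $M$}, such that
\begin{equation}\label{varb}
|b(s)-b(s_1)|\le C_0K(\sigma(s_1))\qquad(s_1\le s).
\end{equation}
Finally, $\cB^2+g^2\lesssim\mu^2$. So Lemma \ref{lyap}, \eqref{c1} and \eqref{fl} give
\begin{equation}\label{small}
\int_0^s(p^2+g^2+D)ds'=o(1).
\end{equation}

\subsection{The scaling parameter}
Let $Z$ be defined by $Z_x=z$, $Z_t=-z_{xx}-z^5$ and $Z(0,x_n)=2m_0F(x_n)$. Put $Z^k(t,x)=\int Z(t,x+ky)q(y)dy$.

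Fix $t$, and let $x\in[\sigma,2\sigma]$ and $0<k\le\sigma/2$, where $\sigma=\sigma(t)$. Since $q$ is even, Lemma \ref{Z} gives, at all times in $[0,t]$,
\[
|Z^k-Z|\lesssim k^{\frac32}K^{\frac12},\qquad|\partial_tZ^k|\lesssim k^{-\frac32}K^{\frac12}+K^{\frac54}.
\]
Take $k=t^{1/3}$. Use $t\lesssim\lambda^2\sigma$, $K\lesssim\sigma^{-2}$ and $|Z(0,x)-2m_0F(x)|\lesssim F(x_n)^2$. We find
\begin{equation}\label{ZF}
|Z(t,x)-2m_0F(x)|\lesssim(\lambda\mu)^{\frac12}\qquad(\sigma\le x\le2\sigma).
\end{equation}
Taking $k=\lambda$, we see that $\bar Z=Z^\lambda(t,\sigma)$ satisfies $\bar Z=2m_0F(\sigma)+o(1)\lambda^{1/2}$. On the other hand, by \eqref{ode} and \eqref{c3},
\begin{align*}
\frac d{ds}\big(2m_0\lambda^{\frac12}-\bar Z\big)&=\lambda^{\frac12}\Big[m_0\beta-\big((1+\gamma+\beta y)\theta-\theta_{yy}-\theta^5,q\big)\Big]\\
&=\lambda^{\frac12}O\big(p^2+g+D^{\frac12}\big).
\end{align*}
By \eqref{small} and $\bar\lambda\lesssim\lambda$, the term $p^2$ contributes $o(1)\lambda(s)^{1/2}$ after integration on $[0,s]$.

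For the other terms, let $I_j$ be the set of $s'\le s$ with $2^{-j-1}<\sigma(s')\le2^{-j}$. On $I_j$, one has $\lambda(s')\lesssim\lambda_j:=\min(\lambda(s),\varpi2^{-j})$, where $\varpi=\varpi(\sigma(s))$. By \eqref{fl} and \eqref{ND},
\[
\int_{I_j}\lambda^{\frac12}(g+D^{\frac12})\lesssim\Big(\int_{I_j}\frac{g^2+D}{\lambda^2}\Big)^{\frac12}\Big(\int_{I_j}\lambda^3\Big)^{\frac12}\lesssim2^j\big(\lambda_j^22^{-j}\big)^{\frac12}=2^{\frac j2}\lambda_j .
\]
The sum over $j$ is $O((\varpi\lambda(s))^{1/2})$. Since $\lambda(0)^{1/2}=F(x_n)$, the first estimate in \eqref{concl} follows.

\subsection{The global norm}
Consider a source term $\mathsf G(t,x)=\lambda^{-7/2}(G_0+\partial_yG_1)(s,y)$. For an Airy solution $\zeta$, one has $\iint\mathsf G\zeta\,dx\,dt=\int(G_0+\partial_yG_1,\tilde\zeta)ds$. So \eqref{fl2}, duality and Lemma \ref{CKl} give
\begin{equation}\label{source}
\|\cI\mathsf G\|_\cX^2\lesssim\int\big(\|G_0\|_{1/\omega}^2+\|G_1\|_{1/\omega}^2\big)ds .
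\end{equation}
If $G_1=0$, Minkowski's inequality also gives $\|\cI\mathsf G\|_\cX\lesssim\int\|G_0\|_{L^2}ds$.

By \eqref{eqeta}, $v_t+(v_{xx}+v^5)_x=\lambda^{-7/2}G$. By \eqref{c3},
\[
\|G\|_{1/\omega}\lesssim\big(1+\|\eta\|_{L^\infty}^3\big)\big(|p|+g+D^{\frac12}\big),\qquad\text{and}\qquad\int\|\eta\|_{L^\infty}^6ds=\|v\|_{L^6_tL^\infty_x}^6 .
\]
Apply \eqref{source} to $G/(1+\|\eta\|_{L^\infty}^3)$, and the Minkowski bound to the rest of $G$. With \eqref{quintic} and \eqref{small}, we obtain on $[0,t]$
\[
\|v-e^{-t\partial_x^3}v(0)\|_\cX\lesssim\|v\|_X^5+o(1)\big(1+\|v\|_X^3\big).
\]
By \eqref{init} and $t\lesssim\sigma^3$, the free solution is $o(1)$ in $X(0,t)$ and equals $r+o(1)$ in $L^2$. A continuity argument in $t$ proves the second estimate in \eqref{concl}.

\subsection{Choice of the initial energy}
Set $M=4C_0$ and let $b_0$ vary in $[-3C_0K(x_n),3C_0K(x_n)]$. Let $\Omega_\pm$ be the set of those $b_0$ for which $\pm b>2C_0K$ at some time $t<t^*$.

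These sets are relatively open, by continuous dependence, and each contains one endpoint. They are disjoint: by \eqref{varb}, once $\pm b>2C_0K$, the sign of $b$ cannot change. By connectedness, some $b_0$ belongs to neither set. For this value, $|b|\le\frac12MK$ on $[0,t^*]$. By \eqref{ND} and \eqref{concl}, all the inequalities in \eqref{BS} except the first remain strict at $t^*$. Hence $\sigma(t^*)=x_*$, which proves Proposition \ref{boot}.

\section{Proof of the main results}
\subsection{Passing to the limit: proof of Theorem \ref{T1}}
By \eqref{c1} and \eqref{concl}, $t=(1+o(1))\int_{x_n}^\sigma F^4$. So, for large $n$, the solutions $u_n$ of Proposition \ref{boot} satisfy all the above estimates on a fixed interval $[0,T_0]$.

Fix $t_1>0$. On $[t_1,T_0]$, the parameters of $u_n$ are bounded, bounded away from zero, and uniformly Lipschitz. Hence $u_n$ is bounded in $\cX$, and $\partial_xu_n$ is bounded in $L^\infty_xL^2_t$ by \eqref{airy}. By the equation, $\partial_tu_n$ is bounded in $L^{6/5}_tH^{-3}_{\rm loc}$. We use the Ascoli and Aubin--Lions theorems, and a diagonal argument in $t_1$. Along a subsequence, the parameters converge locally uniformly, $u_n\to u$ almost everywhere, and $u_n(t)\rightharpoonup u(t)$ in $L^2$ for each $t>0$. The bound in $L^6_tL^\infty_x$ gives $u_n^5\to u^5$ in $L^1_{\rm loc}$.

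Thus $u$ solves \eqref{gkdv} in the sense of distributions and lies in $\cX$ on compact subintervals. It therefore satisfies the Duhamel formula and is a solution. The bounds \eqref{concl} pass to the limit. Replacing $\lambda$ by the equivalent function $F(\sigma)^2$, we obtain \eqref{main}. By mass conservation,
\[
\|u(t)\|_{L^2}^2=\|Q\|_{L^2}^2+\|r\|_{L^2}^2=\lim_n\|u_n(t)\|_{L^2}^2 .
\]
So $u_n(t)\to u(t)$ strongly in $L^2$.

Now consider case (b). At $t=0$, expanding $w^6-\eta^6=(W+f)^6-(V+f)^6$ gives
\[
\lambda^2E(u_n)=\cB+\frac12\int f_y^2-\frac16\int\eta^6+O\Big(\int Qf^2\Big).
\]
Here $f=A(\vartheta-p)+p^2A_2(\chi_\mu-1)+\xi Q$, and $\|\vartheta_y\|_{L^2}+p^2+|\xi|\lesssim\lambda$. Hence $E(u_n)\le M+C$. By \eqref{H1b} and \eqref{concl}, $\|\eta_y\|_{L^2}=o(1)$. This bound passes to the limit. So $u(t)\in H^1$, $u$ is an $H^1$ solution, and $\lambda\|\partial_x(u-Q_{\lambda,\sigma})\|_{L^2}\to0$. \qed

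\subsection{Power rates: proof of Theorem \ref{T2}}
For $r=r_\alpha$, one has $F(x)=(x/(4\alpha+3))^{\alpha+1/2}$ near $0$. So \eqref{main} gives $\sigma\sim(4\alpha+3)t^{1/(4\alpha+3)}$ and $\lambda\sim t^\nu$, with $\nu=\frac{2\alpha+1}{4\alpha+3}$. If $\alpha>1$, then $r_\alpha\in H^1$ and (i) follows.

Let $0<\alpha\le1$, and construct $u$ with the choice (c). We work with $u_n$, for $s\ge1$.

\emph{Step 1. One has $|\eta|\lesssim1+e^{-y/20}$.} By \eqref{small}, there is $s_1\in[s-1,s]$ with $D(s_1)\le1$. Let $\tilde w$ solve \eqref{gkdv} with $\tilde w(0)=w(s_1)$. This is $u_n$ rescaled with frozen parameters, and the time $s$ corresponds to a time at most $2$. Until then, $\tilde w$ is a soliton with parameters of order one, plus a function which is small in $\|\cdot\|_\ul$ and bounded in $L^6_tL^\infty_y$.

Let $\Upsilon=1+\tanh(y/20)$ and $I=\int(\tilde w_y^2-\frac13\tilde w^6)\Upsilon$. By \eqref{GN} and \eqref{kato},
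\[
\int\tilde w_y^2\Upsilon\le2I+C,\qquad I'\lesssim\big(1+\|\tilde w\|_{L^\infty}^4\big)(I+C).
\]
Moreover $I(0)\lesssim1$, because $w=U+\theta+\ve$ and $\Upsilon\lesssim\min(1,e^{ay})$. Gronwall's lemma gives $\int w_y^2\Upsilon\lesssim1$ at time $s$, and the claim follows.

\emph{Step 2. Reversing the sign of the background.} Set $\tilde\eta=\eta-(1+A)\theta$ and $k=p^2+g+g_2+D^{1/2}$. We claim that $\tilde G=\cD\tilde\eta+\partial_y(\tilde\eta^5)$ satisfies
\begin{equation}\label{Gt}
\|\tilde G\|_{1/\omega}\lesssim k .
\end{equation}
By \eqref{eqeta},
\[
\tilde G=G-\big[A'''-(1+\gamma+\beta y)A'\big]\theta-3(A'\theta_y)_y-(1+A)e-A'\theta^5+\partial_yP,
\]
where $P=\tilde\eta^5-\eta^5+(1+A)\theta^5$.

Use $\eta=V+f$, Step 1, \eqref{c3} and \eqref{A}. In the norm $\|\cdot\|_{1/\omega}$, they give
\[
G=p\big(\Lambda Q/m_0-5(Q^4A)'\big)+O(k)=p(A'''-A')+O(k).
\]
This cancels the second term of $\tilde G$ up to $O(k)$. The next three terms are $O(k)$; for the one containing $e$, we use $(\chi')^2\lesssim\chi$ and the decay of $1+A$ on the left.

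Finally, the polynomial $P$ factors as
\[
P=(1+A)\theta(\eta-\theta)P_1+A(1-A^4)\theta^5,
\]
where $P_1$ is a cubic form in $(\eta,\theta)$ whose coefficients are polynomials in $A$. The derivative of the last term is $O(k)$. By Step 1, the derivative of the first term is bounded by
\[
C\min(1,e^{y/2})\big[(|\theta|+|\theta_y|)|\eta-\theta|+|\theta||(\eta-\theta)_y|\big].
\]
Now $\eta-\theta=(V-p)+\ve$, and $V-p$ decays exponentially on the right. So the part $V-p$ contributes $O(|p|(|p|+g))$. The part $\ve$ contributes $O(D^{1/2})$, because $a\ge a_1$ and $\|\theta\|_{H^1}\lesssim1$. This proves \eqref{Gt}.

\emph{Step 3. Size of the source.} By \eqref{ZF}, the mean of $z$ on $[\sigma,2\sigma]$ is $O(\sigma^{\alpha-1/2})$. With Lemma \ref{Z}, it follows that $p^2\lesssim\lambda\sigma K$. Together with \eqref{fl} and \eqref{ND}, this gives $\int_{I_j}k^2ds\lesssim j^22^{-6\alpha j}$. Since $\lambda$ is comparable to $\sigma^{2\alpha+1}$,
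\begin{equation}\label{kk}
\int\lambda^{-2\kappa'}k^2ds\lesssim1\qquad\text{for each fixed }\ 0<\kappa'<\frac{3\alpha}{2\alpha+1}.
\end{equation}
Note that $\alpha\le\frac{3\alpha}{2\alpha+1}\le1$, and that the first inequality is strict when $\alpha<1$.

\emph{Step 4. Differences.} The function $\tilde v(t,x)=\lambda^{-1/2}\tilde\eta(s,y)$ solves \eqref{gkdv} with the source $\mathsf G=\lambda^{-7/2}\tilde G$. It is small in $X$, since $|\tilde v|\lesssim|v|+|z|$.

For $0<\tau<1$, let $\Delta_\tau h=h(\cdot+\tau)-h$. We use the bounds $\|\Delta_\tau h\|_\cX\le2\|h\|_\cX$ and $\|\Delta_\tau h\|_\cX\le\tau\|h_x\|_\cX$. Apply the first to the part of the source where $\lambda\le\tau$, and the second to the part where $\lambda>\tau$. By \eqref{source}, \eqref{Gt} and \eqref{kk},
\[
\|\Delta_\tau\cI\mathsf G\|_\cX^2\lesssim\int\min(1,\tau/\lambda)^2k^2ds\lesssim\tau^{2\kappa'} .
\]
Let $t_n$ be the time at which $s=1$. By \eqref{quintic}, the nonlinear term in the equation of $\Delta_\tau\tilde v$ is absorbed. On $[t_n,t]$, starting the Duhamel formula from either endpoint, we obtain
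\[
\|\Delta_\tau\tilde v(t)\|_{L^2}\lesssim\|\Delta_\tau\tilde v(t_n)\|_{L^2}+\tau^{\kappa'},\qquad
\|\Delta_\tau\tilde v(t_n)\|_{L^2}\lesssim\|\Delta_\tau\tilde v(t)\|_{L^2}+\tau^{\kappa'} .
\]
Let $n\to\infty$. Then $\sigma(t_n)\to0$, so $\tilde v(t_n)\to r_\alpha-2r_\alpha=-r_\alpha$ in $L^2$. For fixed $t>0$, $\tilde v(t)$ converges strongly in $L^2$. Its limit differs from $u(t)$ by a function which is bounded in $H^1$, locally uniformly in $t$.

For $0<\kappa<1$, the $H^\kappa$ norm squared is equivalent to $\|h\|_{L^2}^2+\int_0^1\|\Delta_\tau h\|_{L^2}^2\tau^{-1-2\kappa}d\tau$. Hence, for $0<\kappa<\frac{3\alpha}{2\alpha+1}$, we have $u(t)\in H^\kappa$ if and only if $r_\alpha\in H^\kappa$, that is, if and only if $\kappa<\alpha$. The bounds are locally uniform in $t$, so continuity follows by interpolation with $L^2$. This proves (ii) and (iii). \qed

\subsection{General rates: proof of Theorem \ref{T3}(ii)--(iii)}
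The function $\tau\mapsto\log\ell(e^\tau)$ is Lipschitz. Mollify it at a scale $h_j$ near $\tau=-j$, and glue the pieces by a partition of unity. If $h_j\to0$, this produces a smooth $\tilde\ell\sim\ell$ with
\[
|t\tilde\ell'|\lesssim\ell,\qquad|t^2\tilde\ell''|\lesssim\Theta\ell,
\]
where $\Theta(t)=h_j^{-1}$ for $e^{-j-1}<t\le e^{-j}$. We let $h_j\to0$ so slowly that $\int_0\Theta^2\ell^3t^{-2}dt<\infty$ in case (ii), and $\int_0\Theta^2\ell^7t^{-4}dt<\infty$ in case (iii).

In both cases $\ell^{-2}$ is integrable at $0$. Define $x(t)=\int_0^t\tilde\ell^{-2}$ and $F(x(t))=\tilde\ell(t)^{1/2}$. Then (H1) holds, and
\[
\int_0^{x(t)}F^4=t,\qquad(F')^2dx\lesssim\ell^3t^{-2}dt,\qquad(F'')^2dx\lesssim\Theta^2\ell^7t^{-4}dt .
\]
Let $r=2m_0F'$ for small $x>0$. Cut it off smoothly on the right, and extend it as an odd function.

In case (ii), $x(t)\lesssim t\ell^{-2}$ because $\bar\nu<\frac12$. Thus $F'$ and $xF''$ are square integrable near $0$, so $r\in L^2$ and (H2) holds. In case (iii), $F''$ is square integrable near $0$, so $\sgn(x)r\in H^1(\RR)$.

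In both cases, Theorem \ref{T1} gives a solution with $\lambda(t)=\tilde\ell((1+o(1))t)\sim\ell(t)$. \qed

\subsection{The necessary condition: proof of Theorem \ref{T3}(i)}
The point is to bound the time integral of the local norm of the error. An estimate of this type, for solutions close to $Q$ in $L^2$, is the subject of \cite[\S6.2]{SR}. We give a direct proof, based on the virial and $L^1$ functionals of \cite{MM00,MM01}, which allows residues of any size.

Let $u$ realize $\ell$, and let $\delta>0$ be small. By the implicit function theorem, on some interval $(0,T]$ there are parameters $\lambda\sim\ell$ and $\sigma$ such that $\eta=w-Q$ satisfies
\[
(\eta,Z_1)=(\eta,Z_2)=0,\qquad\|\eta\|_\ul\le\delta,\qquad\|\eta\|_{L^2}\lesssim1 .
\]
On $[t_1,T]$, approximate $u$ in $C_tL^2$ by smooth solutions. They admit the same decomposition, with uniformly convergent parameters. We first argue on these solutions.

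Let $B$ be large, $D=\int(\eta^2+\eta_y^2)\sech^2(y/B)$ and $\cN=(Q+\eta)^5-Q^5-5Q^4\eta$. Then
\[
\eta_s=(\cL\eta)_y+\beta\Lambda(Q+\eta)+\gamma(Q+\eta)_y-\cN_y .
\]
Testing against $Z_1,Z_2,Z_0$ and using \eqref{GN}, we get
\[
|\beta|+|\gamma|\lesssim\|\eta\|_\sol+D,\qquad|(\eta,Q)_s|\lesssim D .
\]
Here and below, constants without an index do not depend on $B$.

Differentiate $\mathcal J_1=\int B\tanh(y/B)\eta^2$. The linear term gives $-\mathcal V(\eta\sech(y/B))+O(B^{-1}D)$. By the orthogonality conditions, the modulation terms are bounded by
\[
C(|\beta|+|\gamma|)\Big(|(\eta,Q)|+B^{-2}\|\eta\|_\sol+\int(1+|y|)\sech^2(y/B)\eta^2\Big).
\]
The last integral is at most $C_B\delta\min(1,D^{1/2})$. The nonlinear term is $O_B(\delta D)$, by integration by parts and \eqref{GN}. For $B$ large and then $\delta$ small, \eqref{coer} yields
\[
\frac{d\mathcal J_1}{ds}\le-cD+C(\eta,Q)^2 .
\]
Next, let $\rho_B=\chi_0(y/B)\int_0^y\Lambda Q$, where $\chi_0\in C_c^\infty(-2,2)$ is even and equals $1$ on $[-1,1]$. Then
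\[
(\Lambda Q,\rho_B)=0,\qquad|(Q',\rho_B)|\lesssim e^{-B/2},\qquad|(\eta,\cL\rho_B'+2Q)|\lesssim B^{-\frac12}D^{\frac12}.
\]
Hence $(\eta,\rho_B)_s=2(\eta,Q)+O(B^{-1/2}D^{1/2})+O_B(D+\delta D^{1/2})$. So $\mathcal J_2=(\eta,Q)(\eta,\rho_B)$ satisfies
\[
\frac{d\mathcal J_2}{ds}\ge(\eta,Q)^2-(CB^{-1}+C_B\delta)D .
\]
Fix $B$ large and then $\delta$ small. Since $\mathcal J_1$ and $\mathcal J_2$ are bounded, the two inequalities give $\int D\,ds\lesssim1$, uniformly in $t_1$.

Write $\beta=\beta_1+\beta_2$, with $|\beta_1|\lesssim D^{1/2}$ and $|\beta_2|\lesssim D$. The function $\tilde\lambda=\lambda\exp(-\int\beta_2ds)$ is comparable to $\lambda$, and
\[
\int_{t_1}^T\big|\partial_t\tilde\lambda^{\frac32}\big|^2dt\lesssim\int\beta_1^2ds\lesssim1 .
\]
Hardy's inequality gives
\[
\int_{t_1}^T\big(\lambda(t)^{\frac32}-C\lambda(t_1)^{\frac32}\big)_+^2\,t^{-2}dt\lesssim1 .
\]
This estimate passes from the smooth approximations to $u$. Letting $t_1\downarrow0$ and applying Fatou's lemma, we obtain $\int_0^T\lambda^3t^{-2}dt<\infty$. \qed

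\end{document}
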